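\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb}
\usepackage{float}
\usepackage{tikz}
\usepackage{algpseudocode}
\usepackage[ruled]{algorithm}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Short paths to stable allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a stable allocation instance, the vertices of a graph have quotas and preferences, and the edges have capacities. How many myopic changes along blocking edges separate a feasible allocation from a stable one? For bipartite graphs with real data, Cseh and Skutella constructed a sequence of better responses that reaches stability in $O(|V|^2|E|)$ time.

We show that $|E|$ better responses always suffice, even in non-bipartite graphs, and that this bound is attained in every graph. More precisely, the number of steps is at most the number of edges on which the initial allocation differs from any one stable allocation. Without edge capacities, $3|V|$ steps are enough. In the bipartite case the whole path is computed in $O(|E|\log|V|)$ time. We also prove that a finite path of best responses exists for all real data in bipartite graphs, which was known for rational data.
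\end{abstract}

\section{Introduction}

The participants of a market without a central authority change their contracts two at a time. A pair notices that both would gain from working together more, they do so, and they give up less attractive contracts in exchange. This paper determines how many such moves are needed, in the worst case, to make a market with divisible contracts stable.

\subsection{Stability in capacitated markets}

Gale and Shapley~\cite{GS} proved that every marriage market has a \emph{stable} matching, one in which no two agents prefer each other to their present situation. In the \emph{stable allocation problem} of Ba\"iou and Balinski~\cite{BB}, a pair can cooperate to any extent up to the capacity of its edge, and each agent has a quota on its total activity. Dean and Munshi~\cite{DM} compute a stable allocation of a bipartite instance with real data in $O(|E|\log|V|)$ time. Non-bipartite instances are treated in the same paper and by Bir\'o and Fleiner~\cite{BF}.

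\subsection{Myopic steps and paths to stability}

In a \emph{better response}, an arbitrary blocking pair improves its position. In a \emph{best response}, an agent of a designated active side picks its favorite blocking partner. A sequence of such steps that ends in a stable solution is a \emph{path to stability}.

Knuth~\cite{Knuth} observed that better responses can cycle in a marriage market. Roth and Vande Vate~\cite{RV} showed that a path to stability nevertheless starts at every matching, and Ackermann et al.~\cite{Ack} found paths of polynomial length that consist of best responses. Garg and Hu~\cite{GH} study short paths for a related kind of move. Diamantoudi, Miyagawa and Xue~\cite{DMX} extended the theorem of Roth and Vande Vate to solvable roommates instances, and Bir\'o and Norman~\cite{BN} gave another proof, which also bounds the number of steps. Paths of linear length exist for roommates with payments~\cite{BBGKP}. Many-to-many markets are covered by Kojima and \"Unver~\cite{KU}.

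These results do not give short paths for allocations. Splitting agents into unit copies leads to bounds that grow with the quotas, and it is impossible for irrational data. The work closest to ours is that of Cseh and Skutella~\cite{CS}, who introduced better and best responses for bipartite allocation instances. Their main theorem provides, for real data, a better response path to stability in $O(|V|^2|E|)$ time. It is organized into $O(|V||E|)$ augmentations, each of which can involve $O(|V|)$ edges. To our knowledge, this bound has not been improved since. For best responses, they prove that a finite path exists if all data are rational, and that it may have to be exponentially long.

\paragraph{Structure of the paper.} Section~\ref{sec:pre} fixes the model, which is that of~\cite{CS} without the assumption of bipartiteness. Section~\ref{sec:better} contains the main result, a path of at most $|E|$ better responses, together with its running time and a matching lower bound. In Section~\ref{sec:best} we remove the rationality assumption for best responses. Table~\ref{tab} summarizes the comparison.

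\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Cseh and Skutella~\cite{CS} & this paper\\ \hline
better responses: graphs & bipartite & arbitrary\\
better responses: length of the path & $O(|V|^2|E|)$ & $|E|$, tight\\
better responses: time (bipartite) & $O(|V|^2|E|)$ & $O(|E|\log|V|)$\\
best responses: finite path (bipartite) & rational data & real data\\ \hline
\end{tabular}
\caption{Earlier and new results}
\label{tab}
\end{table}

Unlike the algorithm in~\cite{CS}, ours first fixes a stable allocation and then steers toward it. This idea comes from the work on roommates~\cite{DMX,BN}, and we do not claim it, or the existence of short paths in one-to-one markets, as new. With capacities, an edge can be moved toward its target value many times without arriving there. Our contribution is a choice of steps, and a way of counting them, under which every step is paid for by an edge that does arrive. The best response path follows the two-phase scheme of~\cite{Ack,CS}. In its first phase we admit the agents one by one, as in~\cite{RV}. The termination of its second phase is essentially the theorem of Dean, Goemans and Immorlica~\cite{DGI} on the Gale--Shapley algorithm with irrational data.

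\section{Preliminaries}
\label{sec:pre}

\subsection{Stable allocations}

An instance consists of a simple graph $G=(V,E)$ without isolated vertices, quotas $q:V\to\mathbb{R}_{\ge0}$, capacities $c:E\to\mathbb{R}_{\ge0}$, and a strict order $\succ_v$ on the set $\delta(v)$ of edges at each vertex~$v$. If $e\succ_v f$, then $e$ is \emph{better} than $f$ at~$v$. In running times, an addition, subtraction or comparison of real numbers takes unit time.

\begin{definition}[allocation]
A function $x:E\to\mathbb{R}_{\ge0}$ is a (feasible) \emph{allocation} if $x(e)\le c(e)$ for all $e\in E$ and $x(v):=\sum_{e\in\delta(v)}x(e)\le q(v)$ for all $v\in V$.
\end{definition}

We write $\bar x(e)=c(e)-x(e)$ and $\bar x(v)=q(v)-x(v)$. An edge is \emph{saturated} if $\bar x(e)=0$, and a vertex is \emph{full} if $\bar x(v)=0$. The worst edge of $v$ with positive value, if there is one, is denoted by~$r(v)$.

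\begin{definition}[blocking edge, stable allocation]
Vertex $v$ \emph{wants} $e\in\delta(v)$ if $v$ is not full or has a positive edge worse than~$e$. Equivalently, $\sum_{f\succeq_v e}x(f)<q(v)$. An unsaturated edge that is wanted by both of its ends \emph{blocks}~$x$. An allocation without a blocking edge is \emph{stable}.
\end{definition}

It is known that stable allocations exist in every graph. For completeness, consider the continuous map of the box $\prod_e[0,c(e)]$ to itself that replaces each $x(e)$ by
$$\max\Big\{0,\ \min\Big\{c(e),\ \min_{v\in e}\Big(q(v)-\sum_{f\succ_v e}x(f)\Big)\Big\}\Big\}.$$
It has a fixed point by Brouwer's theorem. The fixed point equation for $r(v)$ shows that the quota of $v$ is respected, and the equation for an unsaturated edge shows that one of its ends does not want it.

\subsection{Better and best responses}

\begin{definition}[better response]
Let $x$ and $x'$ be allocations. The step from $x$ to $x'$ is a \emph{better response along $e$} if $e$ is the only edge whose value increases, and every edge whose value decreases shares an end with $e$ and is worse than $e$ there. That end is said to \emph{refuse} allocation. The step is \emph{orderly} if, whenever an end $v$ of $e$ refuses allocation on~$f$, all edges worse than $f$ at $v$ have value $0$ in~$x'$.
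\end{definition}

Such an edge $e$ necessarily blocks~$x$: it is unsaturated, and a full end of it must refuse allocation on a worse edge. So these are exactly the better responses of~\cite{CS}. All our steps will be orderly, that is, agents give up their worst contracts first.

Best responses are defined in bipartite graphs, whose color classes are the active \emph{jobs} $J$ and the passive \emph{machines}~$M$. In a \emph{best response}, a job $j$ takes its best blocking edge $e=jm$ and raises it by
\begin{equation}\label{eq:best}
\Delta=\min\Big\{\bar x(e),\ \ \bar x(j)+\sum_{f\prec_j e}x(f),\ \ \bar x(m)+\sum_{f\prec_m e}x(f)\Big\}.
\end{equation}
Then $j$ and $m$ refuse, worst edges first, exactly as much as their quotas require.

\subsubsection{Example.}
In a better response, a vertex may refuse more than its quota requires. This is explicitly allowed in~\cite{CS}, and no bound in terms of the graph is possible without it. The instance in Figure~\ref{fig:ex}, used in~\cite{CS} as a lower bound for best responses, shows why.

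\begin{figure}[H]
\centering
\begin{tikzpicture}[vertex/.style={circle,draw,inner sep=2pt},lab/.style={fill=white,inner sep=1.5pt}]
\node[vertex,label=above:{$N+1$}] (j1) at (0,2.6) {$j_1$};
\node[vertex,label=above:{$N$}] (j2) at (3.6,2.6) {$j_2$};
\node[vertex,label=below:{$N$}] (m1) at (0,0) {$m_1$};
\node[vertex,label=below:{$N$}] (m2) at (3.6,0) {$m_2$};
\draw[ultra thick] (j1) -- node[lab,near start]{1} node[lab,near end]{2} (m1);
\draw[ultra thick] (j2) -- node[lab,near start]{1} node[lab,near end]{2} (m2);
\draw (j1) -- node[lab,near start]{2} node[lab,near end]{1} (m2);
\draw (j2) -- node[lab,near start]{2} node[lab,near end]{1} (m1);
\end{tikzpicture}
\caption{All capacities are $N\ge2$. Quotas are shown at the vertices and ranks on the edges. The initial allocation is $N$ on the thick edges and $0$ elsewhere.}
\label{fig:ex}
\end{figure}

Put $\alpha=x(j_1m_2)$ and $\beta=x(j_2m_1)$. Some job always has free quota, so both machines are full in a stable allocation. When both machines are full, the quotas of the jobs give $0\le\alpha-\beta\le1$. Moreover, $j_2m_1$ blocks if $\alpha>\beta$, and $j_1m_2$ blocks if $\alpha=\beta<N$. Hence $\alpha=\beta=N$ describes the only stable allocation.

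Suppose that nobody refuses more than necessary. While the machines are full, only the thin edges can block. These are the worst edges of the jobs, so the jobs never refuse and the machines stay full. Each step then raises $\alpha+\beta$ by at most~$1$, and at least $2N$ steps are needed. We will see that three better responses suffice.

\section{Better responses: a path of at most $|E|$ steps}
\label{sec:better}

\begin{theorem}\label{th:main}
Let $x$ be a feasible allocation and $y$ a stable allocation of an instance with real data on an arbitrary graph. There is a sequence of at most
$$\min\Big\{\,\big|\{e: x(e)\ne y(e)\}\big|,\ \ \big|\{e: x(e)<y(e)\}\big|+2|V|\,\Big\}\ \le\ |E|$$
orderly better responses that leads from $x$ to a stable allocation. Given~$y$, it can be computed in $O(|E|\log|V|)$ time. In particular, in a bipartite graph a path to stability of length at most $|E|$ can be computed from scratch in $O(|E|\log|V|)$ time.
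\end{theorem}

The path need not end at~$y$; for instance, $x$ may be stable already. The plan of the proof is as follows. In the first phase we only make steps that move every edge toward its value in~$y$. When no such step is left, the current allocation differs from $y$ by a circulation. If it is still unstable, the second phase uses a blocking edge to break the circulation, after which steps of the first kind are available again. This detour costs up to two extra steps. They are recovered because the detour itself brings an edge to its target value, and the last clearing step after it (defined below) brings two.

\subsection{First phase: balancing}

Fix $y$ for the rest of the proof. An edge $f$ is \emph{covered at} its end $v$ if $v$ does not want $f$ in~$y$. This means that $y(v)=q(v)$ and $y$ vanishes on all edges worse than $f$ at~$v$. Since $y$ is stable, every edge with $y(f)<c(f)$ is covered at one of its ends.

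The \emph{surplus} and \emph{deficit} edges of an allocation $x$ are
$$S(x)=\{e:x(e)>y(e)\},\qquad D(x)=\{e:x(e)<y(e)\}.$$
A vertex \emph{owns} a surplus edge if the edge is covered at it. Let $A(x)$ be the set of vertices that own some edge. The following facts are immediate from the definitions.
\begin{enumerate}
\item[(F1)] Every surplus edge has an end in $A(x)$, and $y(a)=q(a)$ for all $a\in A(x)$.
\item[(F2)] If $f$ is covered at~$v$, then every deficit edge $e\ne f$ at $v$ is better than~$f$.
\item[(F3)] If $f$ is covered at~$v$, then $v$ owns every positive edge $f'\prec_v f$, and $y(f')=0$. In particular, every $a\in A(x)$ owns~$r(a)$.
\end{enumerate}
Progress is measured by two potential functions, which are initially at most the two terms in Theorem~\ref{th:main}:
$$\Phi(x)=|S(x)|+|D(x)|,\qquad \Psi(x)=|D(x)|+2|A(x)|.$$

A \emph{clearing step} is available along a deficit edge $e=ab$ if $a\in A(x)$, and $b$ is in $A(x)$ or is not full. Both $a$ and $b$ lower every edge they own to its value in~$y$. Then $e$ is raised by
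$$\min\{y(e)-x(e),\ \bar x(a),\ \bar x(b)\},$$
where the residual quotas are taken after the lowering. This amount is positive. By (F2) the step is a better response, and by (F3) it is orderly. Afterwards, neither $a$ nor $b$ owns an edge.

\begin{lemma}\label{le:stuck}
Suppose that $x$ admits no clearing step. Let $A=A(x)$, and let $B$ be the set of vertices joined to $A$ by a deficit edge. Then $A\cap B=\emptyset$, and
\begin{enumerate}
\item[(a)] $x(v)=y(v)=q(v)$ for all $v\in A\cup B$;
\item[(b)] every surplus edge joins $A$ to $B$;
\item[(c)] every deficit edge either joins $A$ to $B$ or has no end in $A\cup B$.
\end{enumerate}
\end{lemma}

\begin{proof}
As no clearing step is available, the vertices of $B$ are full and lie outside~$A$. For $U\subseteq V$ put
\begin{align*}
\sur(U)&=\sum_{v\in U}\ \sum_{e\in\delta(v)\cap S(x)}\big(x(e)-y(e)\big),\\
\df(U)&=\sum_{v\in U}\ \sum_{e\in\delta(v)\cap D(x)}\big(y(e)-x(e)\big),
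\end{align*}
and let $\sigma=\sum_{e\in S(x)}(x(e)-y(e))$. We claim that
$$\sigma\le\sur(A)\le\df(A)\le\df(B)\le\sur(B)\le\sigma .$$
The first and the last inequality hold because each surplus edge has at least one end in~$A$, and hence at most one in~$B$. The second holds because $x(a)\le q(a)=y(a)$ for $a\in A$. The third holds because each deficit edge at $A$ has its other end in~$B$. The fourth holds because $y(b)\le q(b)=x(b)$ for $b\in B$.

So all five inequalities are tight. The second and the fourth give~(a), the last gives~(b), and the third gives~(c). \qed
\end{proof}

In the situation of Lemma~\ref{le:stuck}, let $e$ be a deficit edge with no end in~$A$. By (b) and~(c), no surplus edge touches~$e$. Hence $e$ can be raised to $y(e)$ without any refusal. We call this a \emph{filling step}. It changes nothing at the vertices of $A\cup B$, so it does not make a clearing step available.

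An allocation is \emph{balanced} if it admits neither a clearing step nor a filling step. By Lemma~\ref{le:stuck}, a balanced allocation satisfies $x(v)=y(v)$ for \emph{all} $v\in V$, and each edge with $x(e)\ne y(e)$ joins $A$ to~$B$. Procedure \textsc{Balance} performs clearing steps as long as possible, and then filling steps as long as possible. It only lowers surplus edges and raises deficit edges, and never beyond their values in~$y$. In particular, the sets $S$, $D$ and $A$ only shrink.

\begin{lemma}\label{le:balance}
\textsc{Balance} terminates with a balanced allocation. If it makes $t$ clearing steps and $s$ filling steps, then $\Phi$ drops by at least $s+t+\min\{t,1\}$, and $\Psi$ drops by at least $s+2t+\min\{t,1\}$.
\end{lemma}

\begin{proof}
Each clearing step removes an edge from $S$ and a vertex from~$A$. Each filling step removes an edge from~$D$. It remains to show that the last clearing step also removes its edge $e$ from~$D$.

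Lemma~\ref{le:stuck} applies to the allocation $x$ reached by that step. Suppose that $e$ is still a deficit edge. It has no end in~$A$, so by (b) and (c) no surplus edge touches it. Thus $x(v)<y(v)\le q(v)$ at both ends of~$e$. But a clearing step that stops short of $y(e)$ leaves one of the ends full. \qed
\end{proof}

Consider Figure~\ref{fig:ex} again, where $A=\{m_1,m_2\}$. In the first clearing step, $m_2$ drops $j_2m_2$ entirely and $j_1m_2$ is raised to~$1$. In the second, $m_1$ drops $j_1m_1$ and $j_2m_1$ is raised to~$N$. A filling step on $j_1m_2$ completes the path.

\subsection{Second phase: breaking the circulation}

The second phase consists of \emph{rounds}. Each round leads from an unstable balanced allocation $x$ to another balanced allocation. Below, $A$ and $B$ are the sets of Lemma~\ref{le:stuck} for~$x$.

\begin{lemma}\label{le:block}
Let $g$ block the balanced allocation~$x$. If $g\in D(x)$, then $g$ has an end in~$A$. If $g\notin D(x)$, then $g$ is covered at some end, and every such end is in~$A$.
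\end{lemma}

\begin{proof}
The first statement holds since $x$ is balanced. If $g\notin D(x)$, then $y(g)\le x(g)<c(g)$, so $g$ is covered at some end. Let $u$ be any such end. Then $x(u)=y(u)=q(u)$. Since $u$ wants $g$ in~$x$, it has a positive edge worse than~$g$, and it owns this edge by~(F3). \qed
\end{proof}

\subsubsection*{The opening step.}
Choose a blocking edge $g=uv$ with $u\in A$, such that $g$ is covered at $u$ if $g\notin D(x)$. Let $f=r(u)$. If $v$ is full, let $h=r(v)$. Since $u$ is full and $g$ blocks, $g\succ_u f$. Likewise $g\succ_v h$ if $v$ is full. By (F3), $f$ is a surplus edge. As $G$ is simple, $f$ is not incident with~$v$. We distinguish three cases.
\begin{description}
\item[Case 1.] Vertex $v$ is full and $h\in S(x)$.
\item[Case 2.] Case 1 does not apply, and $g\in D(x)$.
\item[Case 3.] Case 1 does not apply, and $g\notin D(x)$.
\end{description}
In Cases 2 and 3 we have $v\notin A$, because a vertex of $A$ is full and owns its worst positive edge. Let $\varepsilon>0$ be the minimum of the following three numbers:
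\begin{enumerate}
\item $x(f)-y(f)$;
\item $y(g)-x(g)$ if $g\in D(x)$, and $\bar x(g)$ otherwise;
\item $\bar x(v)$ if $v$ is not full, $x(h)-y(h)$ in Case~1, and $x(h)$ otherwise.
\end{enumerate}
The \emph{opening step} raises $g$ by $\varepsilon$ and lowers $f$ to~$y(f)$. If $v$ is full, it also lowers~$h$, to $y(h)$ in Case~1 and by $\varepsilon$ in the other cases. This is an orderly better response. Call its result~$w_0$.

\subsubsection*{The rest of the round.}
In Cases 1 and 2 we put $z=w_0$ and run \textsc{Balance} from~$z$. This ends the round.

In Case 3, the changes on $g$ and $h$ lead away from~$y$, and we treat them as temporary. Let $z$ be obtained from $x$ by lowering $f$ to $y(f)$ and changing nothing else. Then $w_0=z+\varepsilon\chi_g-\varepsilon\chi_h$, where $\chi_e$ is the unit vector of~$e$, and $\chi_h$ stands for $0$ if $v$ is not full in~$x$. Let $z=z_0,z_1,\dots,z_k$ be the allocations produced by \textsc{Balance} from~$z$. Since $z(u)<y(u)=z_k(u)$, some step raises an edge at~$u$. Let the first such step be the one from $z_{p-1}$ to~$z_p$. The market actually moves through
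$$w_i=\begin{cases} z_i+\varepsilon\chi_g-\varepsilon\chi_h & \text{for } 0\le i<p,\\ z_i-\varepsilon\chi_h & \text{for } p\le i\le k.\end{cases}$$
If $v$ is full in~$x$, a \emph{closing step} then raises $h$ by~$\varepsilon$. Either way, the round ends at the balanced allocation~$z_k$.

\begin{lemma}\label{le:legal}
In Case 3, every $w_i$ is an allocation, and all steps of the round are orderly better responses.
\end{lemma}

\begin{proof}
\textbf{Feasibility.} Since $g\notin D(z)$, \textsc{Balance} never raises~$g$, so $w_i(g)\le x(g)+\varepsilon\le c(g)$. Since $h\notin S(z)$, it never lowers~$h$, so $w_i(h)\ge x(h)-\varepsilon\ge0$.

The load of a vertex in $w_i$ can exceed its load in $z_i$ only at $u$ and~$v$, and only for $i<p$. For these $i$ we have $z_i(u)\le z(u)\le q(u)-\varepsilon$. If $v$ is full in~$x$, then $w_i(v)=z_i(v)$. If it is not, then $v\notin A\cup B$, so $z$ agrees with $y$ on~$\delta(v)$ and \textsc{Balance} does not touch these edges. Hence $w_i(v)=x(v)+\varepsilon\le q(v)$.

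\textbf{Better responses.} For $i\ne p$ we have $w_i-w_{i-1}=z_i-z_{i-1}$. In step~$p$, the edge $g$ is additionally lowered by~$\varepsilon$. The edge raised in this step is a deficit edge at~$u$, and $g$ is covered at~$u$, so the raised edge is better than $g$ at $u$ by~(F2). The closing step refuses nothing.

\textbf{Orderliness.} The steps of \textsc{Balance} are orderly, and $w_i\le z_i$ holds except on $g$ for $i<p$. A vertex that refuses in a step $i<p$ is not~$u$, by the choice of~$p$, and is not~$v$, since $v\notin A$. So only the additional refusal of $u$ on $g$ in step $p$ has to be checked. If $u$ has positive edges worse than $g$ in~$z_{p-1}$, then it owns them by~(F3). In that event step $p$ is a clearing step, and it lowers them to~$0$. \qed
\end{proof}

\begin{algorithm}[H]
\renewcommand{\thealgorithm}{}
\caption{Better responses guided by a stable allocation $y$}
\begin{algorithmic}
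\State run \textsc{Balance} from the initial allocation
\While{the current allocation has a blocking edge $g$}
  \State perform the opening step along $g$
  \If{Case 1 or Case 2 applies}
    \State run \textsc{Balance} from $w_0$
  \Else
    \State move through $w_1,\dots,w_k$ and perform the closing step, if there is one
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\subsubsection*{Example for Case 3.}
Take unit quotas and capacities, and the preference lists
$$u:\ b',v,b;\qquad a:\ b,b';\qquad b:\ u,a;\qquad b':\ a,u;\qquad v:\ u,v';\qquad v':\ v.$$
The matching $y=\{ub',ab,vv'\}$ is stable, and $x=\{ub,ab',vv'\}$ is balanced. The only edge blocking $x$ is $g=uv$, which is not used by~$y$. The round raises $uv$, $ab$, $ub'$ and $vv'$, in this order. It makes four steps, and $\Phi(x)=4$.

\subsection{Length of the path and running time}

\begin{lemma}\label{le:round}
In every round, $A(z)\subseteq A(x)$. Both $\Phi$ and $\Psi$ drop during the round by at least the number of its steps.
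\end{lemma}

\begin{proof}
The only edge that can lie in $S(z)\setminus S(x)$ is~$g$, and only in Case~1 with $g\notin D(x)$. Its owners are in $A(x)$ by Lemma~\ref{le:block}. Hence $A(z)\subseteq A(x)$.

Let \textsc{Balance} make $t$ clearing steps and $s$ filling steps from~$z$. We first show that
\begin{equation}\label{eq:t}
t\ge1,\quad\text{or Case 1 applies and } |A(z)|<|A(x)|.
\end{equation}
Write $f=ub$. Then $b\in B$, so there is an edge $ab\in D(x)$ with $a\in A(x)$. Since $G$ is simple and $ab\neq f$, we have $a\ne u$. Also $b\notin\{u,v\}$, so in passing from $x$ to $z$ no edge at $b$ is raised, while $f$ is lowered. Therefore $b$ is not full in~$z$, and $ab\in D(z)$. If $a\in A(z)$, a clearing step is available along $ab$ and $t\ge1$. Otherwise $|A(z)|<|A(x)|$. The latter is impossible in Cases 2 and~3, because there the only surplus edge on which $z$ and $x$ differ is~$f$, which is not incident with~$a$. This proves~\eqref{eq:t}.

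We now add the change from $x$ to $z$ to the drops given by Lemma~\ref{le:balance}.

\textbf{Case 1.} The round has $1+s+t$ steps. From $x$ to~$z$, the edges $f$ and $h$ leave~$S$, at most $g$ enters~$S$, and no edge enters~$D$. So $\Phi$ drops by at least $1+s+t$ in total. If $t\ge1$, then $\Psi$ drops by at least $s+2t+1$. If $t=0$, it drops by at least $2+s$, by~\eqref{eq:t}.

\textbf{Case 2.} The round has $1+s+t$ steps, and $t\ge1$. From $x$ to~$z$, the edge $f$ leaves~$S$, no edge enters~$S$, and at most $h$ enters~$D$. So $\Phi$ drops by at least $s+t+1$, and $\Psi$ drops by at least $-1+(s+2t+1)\ge 1+s+t$.

\textbf{Case 3.} The round has at most $2+s+t$ steps, and $t\ge1$. From $x$ to~$z$, the edge $f$ leaves $S$ and nothing else changes. So $\Phi$ drops by at least $1+(s+t+1)$, and $\Psi$ drops by at least $s+2t+1\ge 2+s+t$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
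\textbf{Length.} By Lemmas~\ref{le:balance} and~\ref{le:round}, the first phase and each round decrease both potentials by at least the number of steps they make. The potentials are non-negative and each round makes at least one step. So the algorithm stops after at most $\min\{\Phi(x),\Psi(x)\}$ steps, where $x$ is the initial allocation, and it stops only at a stable allocation.

\textbf{Running time.} We store the allocation on which \textsc{Balance} operates. In Case~3 this is~$z_i$, and the actual steps are read off with constant overhead. A step is output as the list of values it changes. There are $O(|E|)$ such changes in total. Indeed, each step raises one edge, all but $O(1)$ lowerings per round remove an edge from~$S$, and at most one edge per round enters~$S$.

The stored allocations have two monotonicity properties. First, the set $A$ never gains a vertex. Second, $r(u)$ never gets worse while $u$ stays in~$A$: a clearing step at $u$ removes $u$ from~$A$, filling steps avoid~$A$, and an opening step at $u$ raises an edge better than~$r(u)$.

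We precompute which edges are covered at which ends. For each vertex $v$ we keep its load and the following structures, where search trees are ordered by~$\succ_v$:
\begin{enumerate}
\item a search tree of the positive edges at~$v$;
\item a list $L(v)$ of the deficit edges $uv$ with $u\in A$;
\item a search tree $K(v)$ of the unsaturated edges $uv$ with $u\in A$ and $uv\succ_u r(u)$.
\end{enumerate}
The first tree gives~$r(v)$. By (F3) it also tells whether $v\in A$ and lists the edges that $v$ owns. We further keep three global lists.
\begin{itemize}
\item The vertices $v$ with $L(v)\ne\emptyset$ that are in $A$ or not full. They give the available clearing steps.
\item The deficit edges with no end in~$A$. They give the filling steps.
\item The vertices $v$ that want the best edge of~$K(v)$. Such an edge blocks. Conversely, by Lemma~\ref{le:block}, every edge that blocks a balanced allocation lies in $K(v)$ for one of its ends~$v$, and then $v$ is on this list.
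\end{itemize}
All structures are updated after each step. An edge enters or leaves one of them only if its value changes, if one of its ends leaves~$A$, or if the pointer $r(u)$ of an end $u\in A$ reaches or passes it. By monotonicity, each of the last two events happens at most once per end of the edge, and they are found by scanning each preference list a constant number of times. A vertex has to be re-examined only when its own data change. This makes $O(|E|)$ operations, each taking $O(\log|V|)$ time.

Finally, in a bipartite graph $y$ is computed in $O(|E|\log|V|)$ time by the algorithm of Dean and Munshi~\cite{DM}. \qed
\end{proof}

\subsection{Tightness and consequences}

Let $\ell(x)$ be the length of a shortest better response path from $x$ to stability. Let $\mu(x)$ be the minimum of $|\{e:x(e)<y(e)\}|$ over all stable allocations~$y$.

\begin{theorem}\label{th:tight}
For every graph~$G$, the maximum of $\ell(x)$ over all instances on $G$ and all feasible $x$ is exactly~$|E|$. Moreover, in every instance,
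$$\mu(x)\le\ell(x)\le\mu(x)+2|V|.$$
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{th:main}. A step raises only one edge, so $\ell(x)\ge\mu(x)$. Now take $c\equiv1$, $q(v)=|\delta(v)|$ and arbitrary preferences. Every unsaturated edge blocks, so $c$ is the only stable allocation, and $\mu(0)=|E|$. \qed
\end{proof}

An additive term of order $|V|$ cannot be avoided. In Figure~\ref{fig:ex}, the first step must raise $j_1m_2$, and by at most $1<N$, so $\ell(x)=3$ and $\mu(x)=2$. Disjoint copies of this instance have $\ell(x)=\mu(x)+|V|/4$.

\begin{corollary}
If the capacities impose no restriction, that is, $c(uv)\ge\min\{q(u),q(v)\}$ for all edges~$uv$, then $\ell(x)\le3|V|$ for every allocation~$x$.
\end{corollary}

\begin{proof}
Let $y$ be a stable allocation with the fewest positive edges. A saturated edge fills one of its ends by itself, so every edge is covered at some end. Suppose that $y$ has more than $|V|$ positive edges. Then some nonzero vector $d$ supported on these edges sums to zero at every vertex. Take the largest $\lambda$ with $y+\lambda d\ge0$. This gives an allocation with the same loads as $y$ and a smaller support. Every edge remains covered, so it is stable, a contradiction. Hence $\mu(x)\le|V|$. \qed
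\end{proof}

The algorithm only adds, subtracts and compares. It therefore preserves integrality, and the Markov chain argument of~\cite{RV,CS} carries over to non-bipartite graphs.

\begin{corollary}
Let $q$, $c$ and $x$ be integral, and suppose that an integral stable allocation exists. Then at most $|E|$ integral better responses lead from $x$ to stability. A Markov chain that gives positive probability to every integral better response, and makes no other moves, reaches a stable allocation with probability one.
\end{corollary}

\begin{proof}
Run the algorithm with an integral~$y$. The chain has finitely many states, and a stable one is reachable from each of them. \qed
\end{proof}

\section{Best responses with irrational data}
\label{sec:best}

In this section $G$ is bipartite. Figure~\ref{fig:ex} shows that the length of a best response path cannot be bounded in terms of the graph. For rational data, finiteness is proved in~\cite{CS} from the fact that all amounts are multiples of a common unit. We show that no such unit is needed.

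\begin{theorem}\label{th:best}
In a bipartite instance with real data, a finite sequence of best responses leads from any feasible allocation to a stable one.
\end{theorem}

As in~\cite{CS}, a blocking edge $jm$ is of \emph{type~I} if $j$ has a positive edge worse than~$jm$, and of \emph{type~II} otherwise. If a job has a blocking edge of type~I, then its best blocking edge is of type~I. The first phase removes all blocking edges of type~I, and the second phase removes the rest. In each phase we show that an infinite run would eventually move amounts bounded away from zero, always in the same direction. In the first phase, this relies on a particular order of the jobs' moves.

Call an edge \emph{open} if it is unsaturated and its machine wants it, and \emph{closed} otherwise.

\begin{lemma}\label{le:open}
A best response of job $j$ can open an edge at machine $m'$ only if $j$ refuses allocation on~$jm'$. An edge on which the machine refuses allocation is closed after the step.
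\end{lemma}

\begin{proof}
Let the step be along~$jm$. Machines other than $m$ are affected only by refusals of~$j$. Let $f\in\delta(m)$. If $m$ refuses allocation on $f$ or on a better edge, then afterwards $m$ is full and has no positive edge worse than~$f$, so $f$ is closed. Otherwise, neither $x(f)$ nor $\sum_{f'\succeq_m f}x(f')$ decreases, so $f$ stays closed if it was closed. \qed
\end{proof}

\subsection{First phase}

\begin{lemma}\label{le:phase1}
For every allocation and every $J'\subseteq J$, there is a finite sequence of best responses of type~I by jobs in $J'$, after which no job in $J'$ has a blocking edge of type~I.
\end{lemma}

\begin{proof}
We use induction on~$|J'|$, the case $J'=\emptyset$ being trivial. Call a best response of type~I by a job in $J'$ \emph{admissible}.

\textbf{Fixing the refusal edges.} In an admissible step, $r(j)$ does not get worse for any job~$j$, and a job without positive edges stays so. Consider the sum over all jobs of the rank of $r(j)$ on $j$'s list, counting $0$ if $r(j)$ does not exist. Move by admissible steps to an allocation that minimizes this sum among all reachable ones. From now on, no admissible step changes any~$r(j)$.

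Let $P$ be the set of edges $jm$ with $j\in J'$ and $jm\succ_j r(j)$. The blocking edges of type~I at $J'$ are exactly the open edges of~$P$, and only edges of $P$ are raised. Since $r(j)$ never becomes empty, an acting job $j$ refuses only on~$r(j)$, and the second term in~\eqref{eq:best} is never the minimum. Hence the raised edge is closed after each step.

\textbf{Fixing the saturated edges.} Call an edge of $P$ \emph{frozen} if it is saturated and so are all better edges of $P$ at its machine. A frozen edge stays frozen, because jobs do not refuse on~$P$ and no better edge at its machine can be raised. Move by admissible steps to an allocation with as many frozen edges as possible. From now on, the set of frozen edges is constant. Let $p(m)$ be the best edge of $P$ at $m$ that is not frozen, if there is one. This edge is never saturated.

\textbf{Reducing to one machine.} Pick $j_0\in J'$ and apply the induction hypothesis to $J'\setminus\{j_0\}$. Then let $j_0$ respond as long as it has an open edge in~$P$. Each of these steps closes such an edge. By Lemma~\ref{le:open}, it opens edges only at the machine of~$r(j_0)$, where $j_0$ has no edge of~$P$. So after finitely many steps, all open edges of~$P$, if any, are incident with one machine.

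Suppose that there are open edges in $P$ and all of them are at machine~$m$. Then $p(m)=jm$ is open. It is the only open edge of $P$ at~$j$, and so it is the best blocking edge of~$j$. We let $j$ respond and call this step a \emph{visit} to~$m$. Afterwards $p(m)$ is closed but unsaturated. Thus $m$ is full and has no positive edge worse than~$p(m)$, and all edges of $P$ at $m$ are closed. Open edges of $P$ can now exist only at the machine of~$r(j)$, and only if $j$ refused a positive amount. We continue with visits as long as $P$ has an open edge.

\textbf{Termination.} Suppose that there are infinitely many visits. They raise only edges of the form~$p(m)$, so a machine never refuses after its first visit. From some point on, therefore, every visited machine has been visited before, and no machine refuses. In every visit the job refuses a positive amount, so it is full afterwards, and from that point on it stays full. Hence, from some later point on, every acting job is already full, and it refuses exactly the amount $\Delta$ by which it raises its edge.

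Consider such a step by job~$j$. The next visit is to the machine $m'$ of~$r(j)$. This machine was full after its previous visit. Any loss at a machine is immediately followed by a visit to it, so $m'$ has lost exactly $\Delta$ since then. It has no positive edge worse than~$p(m')$, and the third term in~\eqref{eq:best} is the minimum, so the next visit again moves the amount~$\Delta$. Thus all remaining visits decrease $\sum_j x(r(j))$ by the same positive amount, which is impossible. \qed
\end{proof}

\subsection{Second phase}

The second phase is a Gale--Shapley process, whose termination for real data is due to Dean, Goemans and Immorlica~\cite{DGI}. We include a proof, since our process does not start from the empty allocation.

\begin{lemma}\label{le:phase2}
If an allocation has no blocking edge of type~I, then every sequence of best responses starting from it is finite.
\end{lemma}

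\begin{proof}
The assumption says that for each job~$j$, all edges better than $r(j)$ are closed. Consider a best response along $e=jm$. As $e$ is of type~II, job $j$ is not full and refuses nothing. By Lemma~\ref{le:open}, no edge opens. The edge $e$ was the best open edge of~$j$ and is now~$r(j)$, and the worst positive edge of no other job gets worse. So the assumption is preserved.

Suppose that the sequence is infinite. The set of open edges only shrinks, full machines stay full, and $r(m)$ never gets worse at a full machine~$m$. From some point on, the open edges, the full machines and their edges $r(m)$ are therefore constant. Each later step leaves its edge open, so $\Delta=\bar x(j)$ in~\eqref{eq:best}. The machine either refuses nothing, or it refuses all of $\Delta$ on the single edge~$r(m)$.

Thus the residual quota of $j$ either disappears or passes in one piece to another job. The smallest positive residual quota of a job never decreases, and so $\Delta$ is bounded away from zero. Every step raises an open edge by~$\Delta$, and open edges are no longer lowered, by Lemma~\ref{le:open}. This contradicts the capacity constraints. \qed
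\end{proof}

\begin{proof}[of Theorem~\ref{th:best}]
Apply Lemma~\ref{le:phase1} with $J'=J$, and then perform best responses as long as there is a blocking edge. By Lemma~\ref{le:phase2}, this ends after finitely many steps. \qed
\end{proof}

\section*{Conclusion and open questions}

On every graph, the worst-case length of a shortest better response path to a stable allocation is exactly~$|E|$. In the bipartite case, a path within this bound can be found in the same time bound as Dean and Munshi's for a single stable allocation. Best response paths may be long, but in bipartite graphs a finite one always exists, whether or not the data are rational.

Our better response path is planned with a stable allocation in hand. It would be interesting to know whether a linear number of steps can be achieved by a rule that uses only local information. Also, Theorem~\ref{th:best} does not imply that \emph{random} best responses terminate with probability one for irrational data, because the state space may be infinite and the theorem gives no uniform bound on the length of the path. We leave this question open.

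\begin{thebibliography}{99}

\bibitem{Ack} H.~Ackermann, P.~W. Goldberg, V.~S. Mirrokni, H.~R\"oglin, and B.~V\"ocking. Uncoordinated two-sided matching markets. \emph{SIAM Journal on Computing}, 40:92--106, 2011.

\bibitem{BB} M.~Ba\"iou and M.~Balinski. The stable allocation (or ordinal transportation) problem. \emph{Mathematics of Operations Research}, 27:485--503, 2002.

\bibitem{BBGKP} P.~Bir\'o, M.~Bomhoff, P.~A. Golovach, W.~Kern, and D.~Paulusma. Solutions for the stable roommates problem with payments. \emph{Theoretical Computer Science}, 540--541:53--61, 2014.

\bibitem{BF} P.~Bir\'o and T.~Fleiner. The integral stable allocation problem on graphs. \emph{Discrete Optimization}, 7:64--73, 2010.

\bibitem{BN} P.~Bir\'o and G.~Norman. Analysis of stochastic matching markets. \emph{International Journal of Game Theory}, 42:1021--1040, 2013. Preliminary version in CoopMAS 2012.

\bibitem{CS} \'A.~Cseh and M.~Skutella. Paths to stable allocations. arXiv:1211.2169, 2012. Journal version in \emph{International Journal of Game Theory}, 48:835--862, 2019.

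\bibitem{DGI} B.~C. Dean, M.~X. Goemans, and N.~Immorlica. Finite termination of ``augmenting path'' algorithms in the presence of irrational problem data. In \emph{ESA 2006}, LNCS 4168, pages 268--279, 2006.

\bibitem{DM} B.~C. Dean and S.~Munshi. Faster algorithms for stable allocation problems. \emph{Algorithmica}, 58:59--81, 2010.

\bibitem{DMX} E.~Diamantoudi, E.~Miyagawa, and L.~Xue. Random paths to stability in the roommate problem. \emph{Games and Economic Behavior}, 48:18--28, 2004.

\bibitem{GS} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69:9--15, 1962.

\bibitem{GH} V.~K. Garg and C.~Hu. Improved paths to stability for the stable marriage problem. arXiv:2007.07121, 2020.

\bibitem{Knuth} D.~E. Knuth. \emph{Mariages stables et leurs relations avec d'autres probl\`emes combinatoires}. Les Presses de l'Universit\'e de Montr\'eal, 1976.

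\bibitem{KU} F.~Kojima and M.~U. \"Unver. Random paths to pairwise stability in many-to-many matching problems: a study on market equilibration. \emph{International Journal of Game Theory}, 36:473--488, 2008.

\bibitem{RV} A.~E. Roth and J.~H. Vande Vate. Random paths to stability in two-sided matching. \emph{Econometrica}, 58:1475--1480, 1990.

\end{thebibliography}

\end{document}
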